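# Disjoint Paths on Acyclic Digraphs is FPT-Approximable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Max Disjoint Paths we are given a digraph with $k$ terminal pairs and want to connect as many pairs as possible by vertex-disjoint paths. Włodarczyk (ISAAC 2024) showed by gap amplification that on acyclic digraphs every constant-factor approximation is W[1]-hard. We show that this hardness cannot be amplified to total inapproximability unless FPT = W[1]. For every $g$ there is a number $K(g)$ such that, whenever $K(g)$ pairs can be connected, we can connect $g$ pairs in FPT time, with an exponent independent of $g$. This yields a polynomial-time $o(k)$-approximation. The algorithm is deterministic, uses no congestion, and works on all acyclic digraphs.

## 1 Introduction

The complexity of Disjoint Paths depends strongly on the input graph. On undirected graphs the problem is fixed-parameter tractable (FPT) in the number $k$ of terminal pairs [19]. On digraphs it is NP-hard for $k=2$ [10]. Acyclic digraphs (DAGs) lie in between. There the problem is solvable in time $n^{O(k)}$ [10] and is W[1]-hard [20], even without large grid minors [14].

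For Max Disjoint Paths on general digraphs, it is NP-hard to tell whether all pairs can be connected or only one [12]. On DAGs there is an $O(\sqrt n)$-approximation [6], which is essentially optimal as a function of $n$ [5]. As a function of $k$, trying all sets of $c$ pairs gives ratio $k/c$ in time $n^{O(c)}$. We know of no earlier ratio $o(k)$, even in FPT time.

**Limits of FPT approximation.** A basic question about a W[1]-hard maximization problem is whether an FPT algorithm can find a solution whose size tends to infinity with the optimum. If so, the problem is *FPT-approximable*. Otherwise it is *totally inapproximable*. Directed cycle packing is a well-known example of the first kind [11].

Dominating Set is totally inapproximable, in the corresponding sense for minimization, unless FPT = W[1] [13]. Clique is W[1]-hard to approximate within $k^{1-\varepsilon}$ [7], and it is totally inapproximable unless it can be solved exactly in time $n^{o(k)}$ [15]. The hardness of Clique carries over to the variant of Max Disjoint Paths in which all paths must be shortest [3]. See [16] for structural parameters.

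The closest work to ours is by Włodarczyk [21]. He proved that Max Disjoint Paths on DAGs is W[1]-hard to approximate within any constant, and within a slowly growing function of $k$. His reduction amplifies the gap by composing an instance with itself. This raises the question of whether the gap can be made arbitrarily large.

**Our contribution.** We answer this question. Following [21], we call a terminal pair a *request* and say that a path connecting it *serves* it.

**Theorem 1.** *There are computable functions $K,f$, an absolute constant $c$, and a deterministic algorithm with the following guarantee. Given a DAG of size $n$ with $k$ requests, and an integer $g$, it runs in time $f(g)\,k^{K(g)}\,n^{c}$ and either*

1. *serves $g$ requests by vertex-disjoint paths, or*
2. *correctly reports that no $K(g)$ requests can be served simultaneously.*

**Corollary 2.** *Max Disjoint Paths on DAGs is FPT-approximable with parameter $k$, and it has a polynomial-time $o(k)$-approximation.*

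Both statements also hold for arc-disjoint paths, by passing to the line digraph. The result is qualitative: $K$ comes from repeated use of Ramsey's theorem and grows very fast.

**Techniques.** We reason about an unknown solution with $K$ paths. Guessing one vertex on each of them would cost $n^K$. We can afford to guess only an absolute number of vertices, but we may discard almost all the paths.

We first reduce to an *ordered* problem. There the sources and the sinks are linearly ordered, and any $g$ disjoint paths that preserve the order are acceptable. The reduction tries to route greedily with multiplicative weights [1, 9]. When this fails, it produces many paths crossing the unknown solution. From these we build a gadget that turns order-preserving paths into paths serving requests. One exceptional case has a half-grid structure, like the instances in [5, 12], and is solved directly.

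In the ordered problem, a maximum flow gives many disjoint paths, but they may reverse the order. We show how to detect whether a part of the digraph can permute paths in an essential way. If many consecutive parts can, we compose them and reverse the order ourselves. If a part cannot, every flow through it is nearly as good as the unknown solution. This resembles the alternative between crosses and flatness in [19] and the study of transitions between rays in [4], but we use no topology. It rests on a simple case of the classification of pattern-closed permutation groups [2, 17].

## 2 Preliminaries

We write $u\leadsto v$ if $u$ reaches $v$. A set $C$ *separates* $U$ from $V$ if it meets every $U$–$V$ path. A vertex set is *closed* if it contains all ancestors of its members. For sets of integers, $A<B$ means $\max A<\min B$. For a set $A$ of requests, $S_A$ and $T_A$ denote its sources and sinks.

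**Layered digraphs.** A digraph is *layered* if its vertices are split into layers, every arc goes from a layer to the next, and all in- and out-degrees are at most 2. We may assume that the input is layered, with sources in the first layer and sinks in the last.

To see this, sort the arcs $e_1,\dots,e_N$ by the topological position of their tails. Take vertices $(v,t)$ for $0\le t\le N$, all arcs $(v,t-1)\to(v,t)$, and the arc $(u,t-1)\to(v,t)$ for $e_t=uv$. Disjoint paths lift to disjoint paths. Conversely, if the projections of two paths from the first layer to the last share $v$, then both paths contain $(v,t)$, where $t$ counts the arcs whose tail precedes $v$.

**Linkages.** A *linkage* is a set of disjoint paths. A linkage between ordered sets defines a permutation, so it can be *increasing* or *decreasing*. We call this its *sign*.

Fix a set $S$ of sources. A set is *independent* if it is the set of ends of a linkage from $S$. These sets form a matroid, called a gammoid [18], and independence can be tested by maximum flow. By Menger's theorem, a flat of rank $r$ is exactly the set of vertices separated from $S$ by some $r$ vertices. We call these $r$ vertices its *cut*.

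We also use important separators, in the following form.

**Theorem 3** ([8, Lemma 4.2], applied to the reversed digraph). *Given vertices $\sigma,q$ and an integer $u$, consider the sets of at most $u$ other vertices that separate $\sigma$ from $q$. In time $4^u n^{O(1)}$ one can list at most $4^u$ of them with the following property. For every such set $C'$ there is a listed $C''$ such that each vertex reaching $q$ in $D-C'$ also reaches $q$ in $D-C''$.*

**Large sets and guessing.** Fix $g\ge3$. A number is *bounded* if it is at most a computable function of $g$. We work with a bounded number of unknown disjoint paths $P_1,P_2,\dots$, called *lanes*, and we identify a lane with its index.

We often pass to subsets using pigeonhole, Ramsey's theorem, or the Erdős–Szekeres theorem. A set is *large* if it can be made to exceed any prescribed bounded number by starting with enough lanes. Thus "every large set has a large subset such that..." means that for each $m$ we can compute an $M$ that guarantees a subset of size $m$. Sizes are fixed from the end of a proof to its beginning.

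To *guess* an object means to compute a list of $f(g)n^{O(1)}$ candidates containing it, and to branch over the list. We can guess:

- an absolute number of vertices or layers;
- sets of indices, and any other bounded information;
- boundedly many items from a known list of length $f(g)\log n$, since $(\log n)^a\le f'(a)\,n$.

Guesses of polynomial cost will be nested only to an absolute depth. Every output is verified, so wrong guesses are harmless. We *win* if some branch finds the required $g$ paths.

Consider a binary decision tree of depth at most $f(g)\log n$ that distinguishes the elements of a set $X$ of vertices. A sequence $x_1,\dots,x_m$ is a *caterpillar* if each $x_i$ with $i<m$ parts from all later elements at a single node $\nu_i$, and gives the same answer there for every $i$. Every large $X$ contains a large caterpillar: repeatedly descend to the larger side, then keep the more frequent answer. Subsequences of caterpillars are caterpillars. All $\nu_i$ lie on the branch of $x_m$, so we can guess them after guessing the one vertex $x_m$.

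**Lemma 4.** *Let $\varphi_1,\dots,\varphi_m\colon V(D)\to\{0,\dots,n\}$ be known functions, each injective on a set $X$ that is large in terms of $m$. Then $X$ contains a sequence of $m$ elements on which every $\varphi_a$ is monotone, and for which we can guess a threshold in $(p,p']$ for every two consecutive values $p<p'$ of every $\varphi_a$.*

*Proof.* Pass successively to a caterpillar in the binary search tree of each $\varphi_a$. By Erdős–Szekeres, make the caterpillar orders agree up to reversal. Guess the two ends of the sequence, and then the nodes $\nu_i$ in each tree. ∎

**Well-connected sets.** Write $U\Rightarrow_s V$ if no $s$ vertices separate a $cs$-element subset of $U$ from a $cs$-element subset of $V$. Write $U\Rightarrow V$ if this holds for all $s\ge1$. In that case any large subsets of $U$ and $V$ are joined by a large monotone linkage. Here $c$ is an absolute constant. The next observation may increase it, but each relation is derived by an absolute number of such steps.

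**Observation 5.** *The relation $U\Rightarrow_sV$ is inherited by subsets. It is preserved if $V$ is replaced by the ends of a linkage starting in $V$, or $U$ by the starts of a linkage ending in $U$.*

Indeed, $s$ vertices meet at most $s$ paths of a linkage.

**Lemma 6.** *Let known paths $Q_1,Q_2$ contain large unknown sets $H_1,H_2$. Suppose that $H_1\Rightarrow H_2$ and that no vertex of $H_1$ is in a later layer than a vertex of $H_2$. Then we can guess a large set $Z$ within one layer such that $U\Rightarrow_sH_1$ implies $U\Rightarrow_sZ$, and $H_2\Rightarrow_sV$ implies $Z\Rightarrow_sV$.*

*Proof.* Apply Lemma 4 to positions along $Q_i$ and keep every second threshold. This gives a large known set $Z_i$ on $Q_i$, with linkages along $Q_i$ from $H_i$ onto $Z_i$ and from all of $Z_i$ to $H_i$. Hence $Z_1\Rightarrow Z_2$. Compute a maximum $Z_1$–$Z_2$ linkage, and let $Z$ be its intersection with a layer between the two sets. Observation 5 gives both implications. ∎

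A *shifter* is a pair $(I,O)$ of ordered sets, each within one layer, together with an increasing linkage between every $j$-subset of $I$ and every $j$-subset of $O$, for all $j\le g$. Reversing both orders again gives a shifter.

**Lemma 7.** *Let $U,V$ be large known sets, each within one layer, with $U\Rightarrow_sV$ for some fixed bounded $s\ge g^2$. Then we can compute a shifter with large sets $I\subseteq U$ and $O\subseteq V$. The order on one of the two sides can be prescribed.*

*Proof.* Order both sets. Color each pair of $g^2$-subsets by the permutation of some linkage between them, or by "none". The product Ramsey theorem gives large homogeneous subsets, and their color is not "none". This permutation has a monotone subsequence of length $g$. Reverse the unprescribed order if necessary to make it increasing. Keep only elements that have $g^2$ discarded elements on each side. Any $j$-subsets can now be padded so that they occupy matching positions of that subsequence. ∎

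## 3 The reduction

We derive Theorem 1 from the following theorem, which is proved in Section 4.

**Theorem 8.** *Let $S$ and $T$ be ordered sets of bounded size in the first and last layers of a layered digraph. If there is a large increasing $S$–$T$ linkage, then an increasing linkage of size $g$ can be found in time $f(g)n^{O(1)}$. The size required of the large linkage depends only on $g$.*

In this section lane $P_i$ serves request $(s_i,t_i)$.

### 3.1 Greedy routing

Suppose the requests form $g$ *groups* of size $M$. Suppose also that the vertices are partitioned into $z$ known *zones*, and that each lane meets each zone in a possibly empty subpath. In each zone at most one group is declared *privileged*.

**Lemma 9.** *There is $\delta=\delta(g,z)>0$ such that the following holds for every $\eta>0$ and every $M$ large in terms of $g,z,\eta$. Either we can serve one request from each group, or there are a group $G$, a zone $Y$ in which $G$ is not privileged, and a nonempty multiset $\mathcal Q$ of guessable paths inside $Y$ such that:*

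1. *every path of $\mathcal Q$ meets at least $\delta M$ lanes of $G$;*
2. *every vertex lies on at most $\eta|\mathcal Q|$ paths of $\mathcal Q$.*

*Proof.* Put $\gamma=1/(2gz)$, $\delta=\gamma/(16g)$ and $\varepsilon=\eta\gamma/(24g^2z)$, and let $M\ge16/(\gamma\varepsilon)$.

Guess the sequence of zones visited by each lane. A *leg* is an ordered pair of vertices in one zone. A *plan* for request $i$ has one leg in each zone of its sequence, starts at $s_i$, ends at $t_i$, and has consecutive legs joined by arcs. Each lane determines a plan.

Every group keeps a weight on each leg, initially 1. The weight of a plan is the product of the weights of its legs. A *random plan* of a group is drawn from the plans of all its requests in proportion to weight. The probability of each leg can be computed by dynamic programming. We also keep vertex weights, initially 1. A path is *cheap* if it has at most an $\varepsilon$ fraction of the total vertex weight. A leg in $Y$ is *blocked by* $X$ if no cheap path in $Y\setminus X$ joins its ends.

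Given one plan per group, we route each zone by a fixed greedy rule. The privileged leg goes first, followed by the others in the order of the groups. Each leg gets a cheap path in the zone that avoids the earlier ones, or fails.

An *obstruction* is a triple $(G,Y,X)$ such that a random plan of $G$ has a leg in $Y$ blocked by $X$ with probability at least $\gamma$. Here $X$ must be a union of fewer than $g$ cheap paths in $Y$, and must be empty if $G$ is privileged in $Y$.

*We can find an obstruction or succeed.* Start with independent random plans and fix them in the order of the groups. Let $\Phi$ be the expected number of zones in which the privileged leg or the leg of an already fixed group fails. Unless there is an obstruction with $X=\emptyset$, initially $\Phi\le z\gamma$.

Before fixing a group, consider each zone where it is not privileged, and each possible privileged leg there, including none. The greedy rule determines the set $X$ that this group must avoid, and we test whether it gives an obstruction. If none does, fixing a random plan increases $\Phi$ by at most $z\gamma$ in expectation. As $\Phi$ is a sum over zones, a shortest-path computation finds a plan that does at least as well. In the end $\Phi\le(g+1)z\gamma<1$, so no leg fails.

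*Reweighting.* Given an obstruction $(G,Y,X)$, halve the weights that $G$ keeps on the blocked legs in $Y$, and double the weights of the vertices in $X$. Repeat for $R$ rounds, where $R$ is a sufficiently large bounded multiple of $\log n$. Suppose that we never succeed.

The total vertex weight grows by a factor of at most $1+g\varepsilon$ per round. Hence each vertex belongs to $X$ in at most $\log n+2g\varepsilon R\le3g\varepsilon R$ rounds.

Some group $G$ is reweighted in $R'\ge R/g$ rounds. Its final total weight is at most $Mn^{2z}(1-\gamma/2)^{R'}$. So the plan of each of its lanes is halved at least $\gamma R'/2-\log(Mn^{2z})\ge\gamma R'/4$ times. Therefore, in at least $\gamma R'/8$ rounds, the plans of at least $\gamma M/8$ lanes are halved.

At most $1/\varepsilon\le\gamma M/16$ lanes are not cheap. So in each such round $X$ meets at least $\gamma M/16$ lanes of $G$, and one of its paths meets at least $\delta M$ of them. At least $\gamma R/(8gz)$ of these rounds use the same zone $Y$. Take one such path from each of them to form $\mathcal Q$. The choice of $\varepsilon$ gives property 2. ∎

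### 3.2 Removing narrow connections

Many sources may reach many lanes through a single vertex. The next lemma removes such connections.

**Lemma 10.** *For every bounded $w$ we can guess a large set $\mathcal I$ of lanes, and a vertex set $C$ avoiding them, with the following property. Let $G\subseteq\mathcal I$, and let $H$ consist of vertices on distinct lanes of $G$.*

- *If in $D-C$ every source of $G$ reaches every vertex of $H$, then $S_G\Rightarrow_wH$ in $D$.*
- *If in $D-C$ every vertex of $H$ reaches every sink of $G$, then $H\Rightarrow_wT_G$ in $D$.*

*Proof.* Put $u=2w+1$. It suffices to obtain the following property.

> $(*)$ Let $J<\{i\}<A<\{i'\}$ be subsets of $\mathcal I$ with $|J|=|A|=u$. For $j\in J$, let $p_j\in P_j$ be reachable in $D-C$ from both $s_i$ and $s_{i'}$. Then no $w$ vertices separate $S_A$ from $\{p_j:j\in J\}$ in $D$.

Indeed, $(*)$ survives shrinking $\mathcal I$ and enlarging $C$. So we can enforce it four times, for both orders of the indices and for both sources and sinks. Any two sets of $cw$ indices contain the required configuration in one of the two orders.

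*Step 1: the first widely reachable vertices.* For every $u$-set $A$ we maintain a flat $F(A)$ of rank less than $u$ in the gammoid with sources $S_A$. Initially it is the closure of the empty set. For $j<A$, let $\alpha(A,j)$ be the first vertex of $P_j$ outside $F(A)$, or $\infty$ if there is none.

By Ramsey's theorem, make each of the following independent of the indices: whether $P_j$ meets the cut of $F(A)$; whether $\alpha(A,j)=\infty$; and, for each $r\le u$, whether $\{\alpha(A,j):j\in J\}$ is independent for an $r$-set $J<A$. A cut has fewer than $u$ vertices, so no such $P_j$ meets it.

Stop if all values are $\infty$. Otherwise let $r$ be the largest size for which independence holds, and stop if $r=u$. If $r<u$, replace each $F(A)$ by the closure of $\{\alpha(A,j):j<A\}$, which has rank at most $r$, and repeat.

The value of $r$ increases in each repetition. To see this, let $\alpha'$ denote the new vertices, which come after the old ones, and take $A$ with at least $2u$ predecessors. Suppose that $r$ vertices separate $S_A$ from all $\alpha'(A,j)$. They avoid $r$ of these lanes, so they also separate $S_A$ from $r$ of the old vertices. Those old vertices span the new flat. Hence every $\alpha'(A,j)$ lies in the new flat, a contradiction. So we stop within $u$ repetitions.

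By Ramsey's theorem again, assume that for $j<A<A'$ either always $\alpha(A,j)\le\alpha(A',j)$ along $P_j$, or always $\alpha(A,j)>\alpha(A',j)$.

*Step 2: guessing the cuts.* Let $m$ be the desired size of $\mathcal I$. Split the indices into consecutive intervals $J_1,J_2,\dots$ of length $u+2^u(mu+1)$. For $j<J_k$, let $q(k,j)$ be the last vertex of $P_j$ that precedes $\alpha(A,j)$ for all $u$-sets $A\subseteq J_k$. It is monotone in $k$. Say that $k'$ is *below* $k$ if $k'<k$ in the first alternative above, and if $k'>k$ in the second. Then $q(k',j)\le q(k,j)$.

Some set $C_k$ of fewer than $u$ vertices separates $S_{J_k}$ from all $q(k,j)$. Otherwise a linkage of size $u$ would go from some $S_A$ into $F(A)$. Number the vertices of each $C_k$.

Let $k'$ be below $k$, and let $j$ precede both intervals. If $P_j$ meets $C_k$, record this fact. Otherwise record a minimal subset of $C_k$ that separates $S_{J_k}$ from $q(k',j)$. Apply Ramsey's theorem to triples of intervals, keeping $2m+3$ intervals on which the record depends only on the position of $j$ in its interval. More than $mu$ positions have the same record, and this record is a subset. Call these positions *good*, and let $C'_k$ be the corresponding subset of $C_k$.

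We use the intervals $k=4,6,\dots,2m+2$. Let $k^*\in\{2,2m+3\}$ be below all of them, and let $j^*\in J_1$ be good. Guess the single vertex $q=q(k^*,j^*)$. Each $C'_k$ is a minimal separator of $S_{J_k}$ from $q$. Add a vertex $\sigma$ with arcs to $S_{J_k}$, and guess the set $C''_k$ given by Theorem 3.

By minimality, each vertex of $C'_k$ has an out-neighbor that reaches $q$ in $D-C'_k$, and hence in $D-C''_k$. So $C''_k$ separates $S_{J_k}$ from $C'_k$, and therefore from everything that $C'_k$ separates. Let $C=\bigcup C''_k$. Form $\mathcal I$ by taking from each used interval one good lane that avoids $C$.

*Step 3: proof of $(*)$.* Let $i\in J_k$, and let $k'=k\pm1$ be below $k$. In $D-C$ the source $s_i$ does not reach $q(k',j)$. So $p_j\ge\alpha(A_1,j)$ for some $A_1\subseteq J_{k'}$. In the same way $i'$ gives a set $A_2$, and $j<A_1<A<A_2$. Monotonicity yields $p_j\ge\alpha(A,j)$.

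In particular these values are finite. By Step 1, there is a linkage from $S_A$ onto $\{\alpha(A,j):j\in J\}$. Extend its paths along the lanes to the vertices $p_j$. Each vertex lies on at most two of these $2w+1$ paths, so $w$ vertices cannot meet them all. ∎

### 3.3 Two cases

Apply Lemma 10 with $w=g^2$. From now on we work in $D-C$ with the lanes $\mathcal I$. Put
$$\mathrm{In}(v)=\{i:s_i\leadsto v\},\qquad \mathrm{Out}(v)=\{i:v\leadsto t_i\}.$$
Let $a(i,j)$ be the first vertex of $P_j$ reachable from $s_i$, or $+\infty$. Let $b(i,j)$ be the last vertex of $P_j$ that reaches $t_i$, or $-\infty$. By Ramsey's theorem, assume that all comparisons among $a(h,j),a(l,j),b(h,j),b(l,j)$ depend only on the relative order of $h,j,l$.

**Lemma 11.** *If $b(h,j)<a(l,j)$ for all $h<j<l$, or for all $h>j>l$, then we win.*

*Proof.* By symmetry assume the former. Put $\mathrm{lo}(v)=\min\mathrm{Out}(v)$ and $\mathrm{hi}(v)=\max\mathrm{In}(v)$. Both are nondecreasing along paths. Call an $s_i$–$t_i$ path *straight* if each of its vertices has $\mathrm{hi}=i$ or $\mathrm{lo}=i$. The vertices of the first kind form its *row*, and those of the second kind its *column*. Every lane is straight. Straight paths for $i<j$ can meet only at vertices with $(\mathrm{lo},\mathrm{hi})=(i,j)$, that is, where column $i$ meets row $j$.

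Choose $M_0\gg M_1\gg\dots\gg M_g=1$. Round $r$ starts with $M_{r-1}$ lanes and computes a number of straight paths that depends only on $g$. Suppose one of them avoids $M_r$ lanes of larger index. We guess it and these lanes, add it to the solution, delete its vertices, and start the next round. After $g$ such rounds we win. So assume that in some round every computed path meets all but fewer than $M_r$ of the later lanes. We guess and discard the exceptions as we go, and we serve $g$ requests within this round.

Let $L=g(g-1)$. We choose blocks of $g$ indices in the following order: column blocks $0,\dots,L$, then a block $A$ of requests to be served, then row blocks $1,\dots,L+1$. Write the reversal of $g$ elements as a product of $L/2$ adjacent transpositions, and assign them to the odd numbers $\ell<L$. If $\ell$ is assigned $(p,p+1)$, then the $p$-th smallest index of column block $\ell$ and the $p$-th largest index of row block $\ell$ form a *special pair*. The other columns and rows are *ordinary*. We compute straight paths in four steps.

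1. Choose all column indices, and take any straight paths for the ordinary ones.
2. Choose the special row indices far apart. For each special pair, find two disjoint straight paths such that the row meets all ordinary columns.
3. Choose $A$, with straight paths meeting all columns chosen so far.
4. Choose the ordinary rows, with straight paths meeting all columns, including those of $A$.

In each step the surviving lanes show that the paths exist. We find them by the dynamic program of [10] for at most two paths, also recording which known paths have been met.

Draw $\mathrm{lo}$ horizontally and $\mathrm{hi}$ vertically. Start one token at each source of $A$. The tokens move right along their rows, up along column block 0, right along row block 1, up along column block 1, and so on. They finish along the columns of $A$. By default, each turn matches the $p$-th row from the top with the $p$-th column from the left. These routes are disjoint and deliver the tokens in reverse order.

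For each odd $\ell<L$, exchange the columns taken by the $p$-th and $(p+1)$-th tokens in block $\ell$. Their routes now cross exactly once, at the special pair, whose paths are disjoint. Every turn involves an ordinary row or an ordinary column, so the two paths at that turn do meet. The exchanges undo the reversal, and all requests of $A$ are served. ∎

**Lemma 12.** *If Lemma 11 does not apply, then we win.*

*Proof.* Reversing the indices if necessary, for all $h<j<l$ we have
$$a(h,j)\le a(l,j)\le b(h,j).\tag{1}$$
Take consecutive groups $G_1<\dots<G_g$, and two further indices $\bot<G_1$ and $\top>G_g$. The *type* of $v$ records, for each group and for $\{\bot\}$ and $\{\top\}$, whether $\mathrm{In}(v)$ contains none, some, or all of it, and likewise for $\mathrm{Out}(v)$. Each path meets each type in a subpath. A vertex or a type is *open to* $G$ if $G\subseteq\mathrm{In}\cap\mathrm{Out}$.

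*Claim. If lanes of two groups $G<G'$ visit the same type, then it is open to one of them.*

Let $v\in P_i$ and $v'\in P_j$ have this type, with $i\in G$ and $j\in G'$. Since $j\in\mathrm{In}(v')$, some $l\in G'$ lies in $\mathrm{In}(v)$. By (1), so do all $h<i$. If $\top\in\mathrm{In}$, then (1) applied at $v'$ gives $G\subseteq\mathrm{In}$. Otherwise $a(l,i)<a(\top,i)$. By homogeneity, $a(l',i)<a(l,i)$ for $i<l'<l$, and again $G\subseteq\mathrm{In}$.

If $b(h,j)\ge b(l,j)$ for $h<j<l$, the same argument gives $G\subseteq\mathrm{Out}$. Otherwise its mirror image gives $G'\subseteq\mathrm{Out}$, and we are done if $G'\subseteq\mathrm{In}$. If $G'\not\subseteq\mathrm{In}$, then by (1) the vertex $v'$ precedes $a(l,j)$ for some $l>j$. So it precedes $b(h,j)$ for all $h<j$, and $G\subseteq\mathrm{Out}$. This proves the claim.

*First attempt.* Apply Lemma 9 with the types as zones. In each zone, privilege the visiting group to which it is not open, if there is one. If we do not win, we get a group $G$ and a multiset $\mathcal Q$ of paths whose vertices are all open to $G$.

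Say that a multiset *sweeps* a set of lanes if each member has a designated vertex on each of these lanes, and all members visit them in the same monotone order of indices. By Erdős–Szekeres and averaging, for any fixed $m$ some $m$ lanes of $G$ are swept by a fraction of $\mathcal Q$ that depends only on $m$ and $\delta$. Restrict to these lanes and paths. As $\eta$ is chosen after $m$, each vertex still lies on an arbitrarily small fraction of $\mathcal Q$.

*Second attempt.* Divide the swept lanes into new consecutive groups $G_1,\dots,G_g$, numbered in the order of the sweep. Let $\theta_k$ be the median, over $\mathcal Q$, of the layer of the last designated vertex on $G_k$. Define closed sets
$$W_0=\{v:G\not\subseteq\mathrm{In}(v)\},\qquad W_k=W_0\cup\{v\text{ open to }G,\text{ in a layer}\le\theta_k\}.$$
For at least half of $\mathcal Q$, the designated vertices on $G_k$ lie inside $W_k$. For at least half, they lie outside $W_{k-1}$.

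Apply Lemma 9 again. The zones are the types for the new groups, refined by the chain $W_0\subseteq\dots\subseteq W_g$. Privilege $G_k$ inside $W_k\setminus W_{k-1}$, and use the previous rule elsewhere. If we do not win, we get a second multiset that sweeps a large subset $G^*$ of some $G_k$. Its vertices are open to $G_k$, and they lie all inside $W_{k-1}$ or all outside $W_k$.

In either case we have a closed set $W$ and multisets $\mathcal Q^-,\mathcal Q^+$ sweeping $G^*$. The designated vertices of $\mathcal Q^-$ are inside $W$, those of $\mathcal Q^+$ are outside, and all are open to $G^*$. We may assume that each vertex lies on at most a $1/(20|G^*|)$ fraction of either multiset.

*Two shifters.* Split $G^*$ into five consecutive blocks, and let $B$ be the middle one. Let $X^-$ consist of the last vertices in $W$ on the lanes of $B$, and let $X^+$ consist of their successors. Let $B_1,B_2$ be the blocks that $\mathcal Q^-$ visits before $B$, in this order.

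On each lane, rank the members of $\mathcal Q^-$ by the positions of their designated vertices. By averaging, some $Q_1$ is in the first eighth on a large set of lanes of $B_1$. Likewise some $Q_2$ is in the middle half on a large set of lanes of $B_2$. Let $H_1,H_2$ be their designated vertices on those lanes.

For any $x\in H_1$ and $y\in H_2$, at least a tenth of the members lead from the lane of $x$, at or after $x$, to the lane of $y$, at or before $y$. The same holds for $x\in H_2$ and $y\in X^-$. Deleting $s\le|G^*|$ vertices destroys at most $s$ lanes and a twentieth of the members. Hence $H_1\Rightarrow H_2$ and $H_2\Rightarrow X^-$. Lemma 10 gives $S_B\Rightarrow_wH_1$ in $D$.

Lemmas 6 and 7 now give a shifter $(S_{B'},Z^-)$ in $D$, where $B'\subseteq B$ is large and $Z^-\Rightarrow X^-$ in $D-C$. Symmetrically, $\mathcal Q^+$ gives a shifter $(Z^+,T_{B''})$, where $B''\subseteq B'$ is large and $X^+\Rightarrow Z^+$. The terminals are ordered by index.

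On a common large subset of $B''$, take monotone linkages from $Z^-$ to $X^-$ and from $X^+$ to $Z^+$. The first lies inside $W$ and the second outside.

- If the first is increasing, the lanes extend it to a large increasing linkage from $Z^-$ to $T_{B''}$.
- If the second is increasing, we similarly get one from $S_{B''}$ to $Z^+$.
- If both are decreasing, together they give one from $Z^-$ to $Z^+$.

Theorem 8 finds an increasing linkage of size $g$ between the same sets. The shifters complete it to an increasing linkage from $S_A$ to $T_A$ for some $g$-set $A\subseteq B''$. This linkage serves $A$. ∎

*Proof of Theorem 1.* Try every set of $K(g)$ requests, and apply Lemmas 10–12. If the set can be served, we win. ∎

*Proof of Corollary 2.* FPT-approximability follows by trying all $g\le k$. For the second statement, let $g=g(k)$ tend to infinity so slowly that $K=K(g)$ can be computed in polynomial time and $f(g)(2gK)^K\le k$. Split the requests into at most $k/(gK)$ blocks of size at most $2gK$, and run Theorem 1 on each block. If the optimum is at least $k/g$, some block has $K$ requests that can be served together, so we serve $g$. Otherwise one path suffices. In both cases the ratio is at most $k/g$. ∎

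## 4 Finding an increasing linkage

This section proves Theorem 8. Winning now means finding an increasing $S$–$T$ linkage of size $g$. From Section 3 we use only Lemma 9.

**Outline.** We first show how to guess disjoint regions, called funnels, that lead from the sources to the unknown positions of many lanes. A funnel from $S$ and a funnel to $T$ with the same sign give a solution. If the signs always differ, then they change gradually, one lane after another. In that situation either Lemma 9 succeeds, or we find a long chain of shifters. Between consecutive shifters we test which permutations are available. Dynamic programming then combines these stages, so that we never have to guess the whole chain.

### 4.1 Funnels

A *funnel from $S$* is a family of disjoint vertex sets, called *territories*. Each has a root in $S$ that reaches all its vertices inside the territory. The funnel *catches* a set whose elements lie in distinct territories. Funnels *to $T$* are defined by reversing the arcs.

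**Lemma 13.** *Let $S$ be a known set of bounded size in the first layer. Every large independent set $X$ has a large subset caught by a guessable funnel. The size required of $X$ does not depend on $|S|$.*

*Proof. Step 1: a decision tree.* Let $F$ be a flat. Every vertex of $D-F$ is reachable from $S$ within $D-F$. We identify a vertex $x$ of $D-F$ by questions "does $v$ reach $x$ in $D-F$?".

First ask about the sources, until an answer is positive. Afterwards consider the descendants of the last positive vertex, including itself, that reach at least a third of the remaining candidates. Ask about one in the latest possible layer. If there are $p\ge2$ candidates, it reaches at most $2\lceil p/3\rceil-1<p$ of them, because out-degrees are at most 2. So the depth is $|S|+O(\log n)$.

Take a caterpillar. If $x_i$ answers positively at $\nu_i$, the vertex asked about reaches $x_i$ and no later element. If $x_i$ answers negatively, that vertex reaches $x_{i+1}$. It reaches no earlier element, being a descendant of the vertices asked about at $\nu_1,\dots,\nu_{i-1}$. So, after dropping one end, each $x_i$ has a vertex $v(x_i)$, asked about at $\nu_i$ or $\nu_{i-1}$, that reaches $x_i$ and no element on one fixed side of it.

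*Step 2: independence.* Let $h$ be large, and let $F_0$ be the closure of the empty set. In round $r$, discard the elements of $X$ that lie in $F_{r-1}$; their number is at most its rank. Apply Step 1 with $F_{r-1}$. If $h$ of the vertices $v(x)$ are independent over $F_{r-1}$, select them and stop.

Otherwise the closure of $F_{r-1}\cup\{v(x_1),\dots,v(x_i)\}$ is constant for $i$ in a long interval. Let $F_r$ be this closure, and restrict $X$ to the interval. All remaining $x$ have $v(x)\in F_r\setminus F_{r-1}$. Moreover, $F_r$ is spanned by $F_{r-1}$ and fewer than $h$ vertices asked about on the branch of every remaining $x$.

If $2h$ rounds pass, make all their caterpillar orders agree up to reversal. Choose $h$ rounds in which the vertices $v(x)$ miss the same side. Take $h$ surviving elements, numbered so that this is the earlier side, and assign these rounds to them in decreasing order.

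In both cases we obtain $x_1,\dots,x_h\in X$, vertices $v_1,\dots,v_h$, and digraphs $D_1\subseteq\dots\subseteq D_h$. Here $D_i=D-F_{r-1}$ for the round $r$ of $v_i$. In $D_i$, the vertex $v_i$ reaches $x_i$ and no earlier element. Guessing $x_1$ and $x_h$ lets us guess all the flats and all the $v_i$.

Choose nested bases of the flats so that the $v_i$ belong to their union or, if we stopped early, extend it independently. Compute a linkage onto this independent set, and let $Q_i$ be the path ending at $v_i$. The paths to a basis of a flat use all vertices of its cut, one each. They stay in the flat after the cut, and all other paths avoid the flat. Hence $Q_i\subseteq D_i$, and each $Q_a$ meets each $D_i$ in a prefix.

*Step 3: avoiding the linkage.* After selecting and renumbering $m$ elements, for a large $m$, we will guess prefixes $L_i\subseteq D_i$ of distinct paths $Q_a$, ending at vertices $c_i$, such that:

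- (a) in $D_i$, the vertex $c_i$ reaches no $x_j$ with $j<i$;
- (b) some $c_i$–$x_i$ path in $D_i$ avoids every $L_j$ with $j>i$.

Fix $v_i$–$x_i$ paths $\pi_i$ in $D_i$. By Ramsey's theorem, $\pi_i$ meets $Q_a$ for all $i<a$ or for none. If for none, take $L_i=Q_i$.

Otherwise, the vertices of $Q_a$ that reach $x_j$ in $D_i$ form a prefix. Denote its length by $\ell_i(a,j)$. A common vertex of $\pi_i$ and $Q_a$ shows that $\ell_i(a,j)<\ell_i(a,i)$ for $j<i<a$. By Ramsey's theorem, make the comparison of $\ell_i(a,j)$ with $\ell_i(a,j')$ the same for all $j<j'<i<a$. We want $m$ elements and $m$ paths, with known vertices $c(a,i)\in Q_a$ that in $D_i$ reach $x_i$ and no earlier element.

- If the compared lengths are equal, guess $x_1$. Use the next $m$ elements and $m$ later paths, and let $c(a,i)$ be the vertex at position $\ell_i(a,1)+1$.
- If they are strictly monotone, fix a middle index $i^*$ and replace every $D_i$ by $D_{i^*}$. Apply Lemma 4 to the earlier elements and the prefix lengths on $m$ later paths. Renumber the elements so that these lengths increase. The thresholds give the positions of the $c(a,i)$.

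For $i=1,\dots,m$ in turn, choose the unused path $Q_a$ whose prefix for $x_i$ ends in the latest layer, and cut it at $c_i=c(a,i)$. This assignment can be guessed, and (a) holds. For (b), follow $Q_a$ from $c_i$ to the end of that prefix, and continue to $x_i$. The vertices after the prefix reach $x_i$ from layers too late for them to lie on an unused path.

*Step 4: territories.* The path in (b) also avoids $L_j$ for $j<i$, since otherwise $c_i$ would reach $x_j$ in $D_i$. For $i=m,\dots,1$, let territory $i$ consist of $L_i$ and all vertices reachable from $c_i$ in $D_i$ while avoiding the other $L_j$ and the territories already defined. By (a), for $j>i$ no vertex reachable from $c_j$ in $D_j$ lies on the path to $x_i$. So territory $i$ contains $x_i$. ∎

### 4.2 Detecting inversions

Consider linkages between ordered sets $Z,Z'$ of bounded size in the first and last layers. A path is *$h$-deep* if at least $h$ paths start before it and at least $h$ start after it. A linkage is *$h$-tame* if no $h$-deep path takes part in an inversion. Such a linkage has no decreasing sublinkage of size $2h+1$. A linkage is *cyclic* if its permutation is a cyclic shift, that is, if it preserves the cyclic order of every triple.

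**Lemma 14.** *For every bounded $h$ there is a bounded $h'$, depending only on $h$, such that in time $f(g)n^{O(1)}$:*

1. *if some linkage is not $h'$-tame, we can find one that is not $h$-tame;*
2. *if some linkage of size at least $h'$ is not cyclic, we can find a non-cyclic one of size at least $h$.*

*Proof.* Put $h_1=4h+2$, $h_2=3h_1+2$ and $h'=4h_2+5$. Call a subset of a layer *feasible* if some linkage passes through it. Equivalently, it is independent both from $Z$ and towards $Z'$. A feasible set of size $p$ can be extended by an element of any feasible set of size greater than $2p$, because each of its two closures contains at most $p$ of those elements.

*Part 1.* A *witness* for two vertices $x,y$ of a layer is a linkage through both in which one of their two paths is $h_1$-deep. It orders $x$ and $y$ by the sources of their paths.

Two witnesses with opposite orders yield the desired linkage. Indeed, in each of them choose $h$ further paths on either side of the deep path. Do so greedily, so that their vertices in this layer, together with $x$ and $y$, are independent towards $Z'$. This is possible since $h_1>4h+1$. Link this whole set to $Z'$. Now continue the selected prefixes of each witness, including those ending at $x$ and $y$, along this one linkage. In both results, $x$ or $y$ is on an $h$-deep path. In one of them their paths form an inversion.

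We process the layers in order and store at most one witness per pair, stopping if we meet opposite witnesses. For the first layer, compute a linkage from every subset of $Z$ that has one.

For each pair $(x,y)$ with a stored witness, greedily extend $\{x,y\}$ to a feasible set by $h_2$ vertices witnessed before $x$ and $h_2$ witnessed after $x$. If this succeeds, take any linkage $L$ through the set. Suppose that fewer than $h_1+2$ paths of $L$ start before the path of $x$. Then $2h_1+1$ vertices witnessed before $x$ come after it in $L$. Their median is $h_1$-deep, so we have opposite witnesses. The other side is symmetric. Hence we may assume that $x$ is $(h_1+2)$-deep in $L$, and that $L$ orders $x,y$ as the stored witness does.

Now take any arcs $xx',yy'$ such that $x',y'$ are distinct and independent towards $Z'$. Redirect the two paths along these arcs. By matroid augmentation in the next layer, all but two of the other paths can be continued together with them. This gives a witness for $x',y'$ with the same order.

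Suppose some linkage has an $h'$-deep path $P$ in an inversion. By induction over the layers, unless we stop, the vertex of $P$ and the vertex of any other path always have a stored witness agreeing with their source order. The greedy extension succeeds because $P$ has $h'>2(2h_2+2)$ paths on each side. In the last layer, the witness for the inverted pair is not $h$-tame.

*Part 2.* For every three disjoint arcs between consecutive layers, try to construct greedily a linkage of size $2h+3$ through them. To force the arcs, delete the other arcs entering their heads. This succeeds whenever they lie in a linkage of size $h'$.

Suppose two constructed linkages share a triple in some layer, and their sources order it in different cyclic ways. As above, give the triple and $h$ further prefixes from each a common continuation. One of the two results is not cyclic.

Otherwise, follow three paths of the given linkage whose cyclic order is changed. The constructed linkages along them all induce the same cyclic source order. So the last one is not cyclic. ∎

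A *pattern* of a permutation is the permutation induced by a subset of its positions. The *rotation* is $i\mapsto i+1 \pmod g$. The next lemma is a simple case of the results in [2, 17]. We include a proof.

**Lemma 15.** *Let $\mathcal P$ be a set of permutations, and let $\Gamma$ be the group generated by their patterns of length $g$. If some member of $\mathcal P$ is not $3g$-tame, then $\Gamma$ contains the rotation or the reversal. If in addition some member of length at least $3g$ is not cyclic, then $\Gamma$ contains the reversal.*

*Proof.* Assume that $\Gamma$ lacks the reversal, so $\Gamma\ne S_g$. Let $\pi\in\mathcal P$ have length $M$. A *break* is a pair of adjacent entries with values $a<b$ and $\ell=b-a\ge2$.

The patterns obtained by deleting one or the other entry differ by a cycle on $\ell$ consecutive values. This cycle has $p=a-1$ fixed points before it and $q=M-b$ after it. A pattern of a product is a product of patterns, so all patterns of length $g$ of this cycle lie in $\Gamma$. This has three consequences.

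- If $\ell\ge g$, then $\Gamma$ contains the rotation.
- We cannot have $p,q\ge g$, since this gives all adjacent transpositions.
- We cannot have both $\ell\ge g$ and $p+q\ge1$, since cycles on $g$ and on $g-1$ consecutive points generate $S_g$.

Suppose $\Gamma$ lacks the rotation and $M>6g$. Then both values of each break are below $2g$, or both are above $M-2g+1$. The remaining values must therefore form one contiguous monotone run between the low and the high values. The run increases, since the reversal is absent. So $\pi$ is $3g$-tame. Shorter permutations are trivially $3g$-tame, which proves the first statement.

Suppose $\Gamma$ contains the rotation and $M\ge3g$. A break with $\ell<g$ has $p+q\ge g$. It gives an adjacent transposition, and hence all of $S_g$. So the only possible break is $\{1,M\}$, and $\pi$ is a cyclic shift or the reverse of one. The latter has the reversal as a pattern. So $\pi$ is cyclic, which proves the second statement. ∎

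### 4.3 The staircase

Let the lanes be the paths of a large increasing $S$–$T$ linkage, and let $x_i(t)$ be the vertex of lane $i$ in layer $t$. A funnel catching vertices on a set of lanes is *increasing* or *decreasing* if the roots are so ordered relative to the lanes.

Let $W$ be a known closed set. Suppose that a funnel from $S$ inside $W$, and a funnel to $T$ outside $W$, catch the two ends of the arcs by which $g$ lanes leave $W$. If they have the same sign, we win by joining corresponding territories with arbitrary arcs. The same holds for two funnels on opposite sides of a layer that catch the lanes in that layer. We assume from now on that this never happens for guessable funnels.

Call a set of lanes *early at $t$* if its vertices in layer $t$ are caught by an increasing funnel from $S$ and a decreasing funnel to $T$. Call it *late at $t$* if the two signs are the opposite. We use the funnels from Lemma 13. By that lemma, at every $t$, every large set has a large subset that is early or late.

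**Lemma 16.** *After possibly reversing both $S$ and $T$, we can select and number a large set of lanes $1,\dots,m$ and choose layers $\tau_0<\dots<\tau_m$ with the following property. At $\tau_l$, the lanes $1,\dots,l$ are late and the lanes $l+1,\dots,m$ are early.*

*Proof.* Take any large set of lanes. No $g$ of them are late at the first layer or early at the last, because the ends of the lanes form increasing funnels. For a large $M$, let $t$ be the first layer with a late $M$-set. At $t-1$ there is an early $M$-set. The late set has no $g$ lanes that are early at $t-1$, as we would win across that step. So it has a large subset that is late at $t-1$.

Thus, for any fixed $p$, every large set contains $p$-sets $A<B$ such that at some layer one is early and the other is late. By Ramsey's theorem, there are $3p$ lanes among which this holds for all $p$-sets $A<B$, with the same one of the two late. Reversing the orders of $S$, $T$ and the lanes if necessary, assume that $A$ is the late one.

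For $p\le l\le2p$, let $\tau_l$ be such a layer for the $p$ lanes ending at $l$ and the next $p$ lanes. No $g+1$ of these layers coincide, since otherwise $g$ lanes would be both early and late. Pass to a strictly monotone subsequence. If it decreases, number the lanes backwards, which exchanges early and late. ∎

The *window* of lane $i$ is $[\tau_{i-1},\tau_i]$. Put $y_i=x_i(\tau_{i-1})$ and $y'_i=x_i(\tau_i)$. The *head* of the lane runs from the start of the first window to $y_i$. Its *tail* runs from $y'_i$ to the end of the last window.

By Ramsey's theorem, make each of the statements
$$x_a(\tau_b)\leadsto x_d(\tau_c),\qquad x_b(\tau_a)\leadsto x_d(\tau_c),\qquad x_a(\tau_b)\leadsto x_c(\tau_d)$$
true for all $a<b<c<d$ or for none. Then use the surviving indices alternately for layers and for lanes, and renumber. We obtain three alternatives.

- **Return.** Either $x_i(\tau_h)\leadsto x_j(\tau_{h+1})$ whenever $i\le h$ and $j>h+1$, or no $y'_i$ reaches any $y_j$.
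- **Rising heads.** Either $y_i\leadsto x_j(\tau_i)$ whenever $i<j$, or no head reaches the head of a later lane.
- **Rising tails.** Either $x_i(\tau_{j-1})\leadsto y'_j$ whenever $i<j$, or no tail reaches the tail of a later lane.

In each case the name refers to the first option. When we later pass to subsets, the lanes keep their windows.

### 4.4 Chains of shifters

A *chain* is a sequence of large guessable shifters $(I_1,O_1),(I_2,O_2),\dots$ in successive layers, with a large linkage from $S$ to $I_1$ and with $O_a\Rightarrow I_{a+1}$ for all $a$. The part from $O_a$ to $I_{a+1}$ is a *stage*.

The algorithm lists all candidate shifters, in both orientations. For every two, it computes a maximum linkage from the output set of the first to the input set of the second. It also runs both parts of Lemma 14 with $h=3g$. The sublinkages of size at most $g$ of the results are its *moves*. Orient the shifters of a chain successively so that the maximum linkage from $S$, and that of each stage, contains an increasing linkage of size $g$.

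Think of the $g$ paths under construction as tokens, ranked by their sources. A shifter can send the tokens to any positions without changing their order. So the search has only to remember the current shifter and the order of the tokens. It is a reachability problem with $f(g)n^{O(1)}$ states.

Call a stage *reversing* if the group generated by its moves of size $g$ contains the reversal. Call it *rotating* if the group contains the rotation, and *tame* if it contains neither. By Lemmas 14 and 15, every linkage through a tame stage is $h'$-tame. By the same lemmas, a stage with a large decreasing linkage is reversing.

The set of achievable token orders never shrinks along a chain. If a stage does not enlarge this set, then the set is closed under the group of that stage. Among any $g!$ stages, one does not enlarge it. This gives the following.

**Observation 17.** *If a chain has $g!$ reversing stages and a large linkage from its last shifter to $T$, then we win.*

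Indeed, both monotone orders of the tokens are achievable, so any monotone linkage to $T$ completes one of them.

**Lemma 18.** *If return holds, then we win.*

*Proof.* Choose many large blocks of consecutive lanes, separated by gaps three times as long. Let $X_B$ and $X'_B$ be the positions of a block $B$ at the start of its first window and the end of its last.

For $B<B'$ we have $X'_B\Rightarrow X_{B'}$. Indeed, deleting $s\le|B|$ vertices leaves a whole window in the gap untouched. Every surviving lane of $B$ reaches every surviving lane of $B'$ inside it.

The set $X_B$ is caught by an increasing funnel from $S$, and $X'_B$ by an increasing funnel to $T$. Try to join corresponding territories greedily, each time guessing a lane not met by the previous paths. Either we win, or some guessable path meets a large set of lanes of $B$. Choose one such vertex on each of these lanes to form $H_B$. Then $H_B\Rightarrow H_{B'}$ for $B<B'$.

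By Lemmas 6 and 7, four blocks yield a shifter. We get a long chain, linked to $T$ along the lanes. Leave one unused block $B$ inside each stage, so that $O_a\Rightarrow X_B$ and $X'_B\Rightarrow I_{a+1}$.

Apply Lemma 13 with sources $O_a$ to catch a common large set of lanes at $X_B$ and at $X'_B$ by monotone funnels. The search links $S$ increasingly to any $g$ vertices of $O_a$. Since $B$ is early at $X_B$, we win if the first funnel is decreasing. Since $B$ is late at $X'_B$, we win if the second is increasing.

Otherwise $O_a$ is linked to a large subset of $X'_B$ with both signs, and hence to $I_{a+1}$ with both signs. So every stage is reversing, and Observation 17 applies. ∎

From now on return fails. Suppose the heads are rising. Guess $y_m$, let $W$ be its set of ancestors, and drop lane $m$. Then $y_i\in W$ and $y'_i\notin W$ for all $i$, so each lane leaves $W$ during its window. By Lemma 13, a large set of lanes is caught by monotone funnels on both sides of the boundary of $W$. Their signs are opposite.

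**Lemma 19.** *If the funnel to $T$ is the increasing one, then we win.*

*Proof.* Call its territories *exits*. Apart from the exits, we work inside $W$.

*The chain.* Divide the lanes into large consecutive blocks. Define $X_B$ as before, and put $Y_B=\{y_i:i\in B\}$. For $B<B'$ we have $Y_B\Rightarrow X_{B'}$. Indeed, deleting $s$ vertices affects at most $2s$ windows and $s$ lanes, and $y_i$ reaches every later lane within its own window.

For each block, try to join the increasing funnel catching $X_B$ greedily to the corresponding exits. Always take the first lane not met so far, and choose for it a path that leaves $W$ as early as possible. Inside $W$, this path meets later lanes only in their heads. Either we win, or a guessable path meets a large set of lanes between $X_B$ and $Y_B$.

As before, we obtain a chain with $4g\cdot g!$ stages, linked to $T$. Each stage contains an unused block $B$ with $O_a\Rightarrow X_B$ and $Y_B\Rightarrow I_{a+1}$. By Observation 17, assume that fewer than $g!$ stages are reversing.

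*Exit linkages.* In a stage, take a large linkage from $O_a$ to $X_B$, of some sign $\sigma$. Let $e$ be the first lane it reaches, and follow the lanes to the end $\tau$ of the window of $e$. By then lane $e$ has left $W$ into its exit. Continue a large subset of the others to $I_{a+1}$. This gives an *exit linkage*: one path enters an exit and the others end in $I_{a+1}$.

We let the search use such linkages. For every pair of candidate shifters and every arc from $W$ into an exit, extend the arc by a dummy path to a new sink in the layer of the second input set. Compute a maximum linkage that uses this sink. Also run Lemma 14(1) with parameter $h^*=(2h'+1)g+1$, once with the new sink first in the order and once with it last. Add the small sublinkages as moves.

The state now also records the last exit used. The goal is to send the tokens, in order of rank, to increasing exits. As initial moves we also allow linkages from $S$ to a shifter that are formed by two funnels meeting in a layer.

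*Many rotating stages.* Suppose that $g(g!+1)$ stages are rotating. After $g!$ of them, any remaining token can be brought to any position in the order. So in the next stage we can send the desired token to the exit, whichever position the available exit move uses. Doing this $g$ times wins.

*Many tame stages.* Otherwise there are $g+1$ tame stages with the same sign $\sigma$. Suppose that it is increasing. In the exit linkage of such a stage, the path of $e$ starts first. With the new sink last, this large linkage has a deep inversion. So Lemma 14 finds a linkage that is not $h^*$-tame.

Since the stage is tame, the inversion found involves the exit path. Hence at least $h^*$ paths start after that path. They form an $h'$-tame linkage, so $g$ of them are increasing. We therefore have a move that sends the first token to the exit and preserves the order of the rest. If $\sigma$ is decreasing, the symmetric argument gives such a move for the last token.

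It remains to start the tokens in the order $\sigma$. Consider the first of these $g+1$ stages. At layer $\tau$, catch a large set of the continuing lanes by a monotone funnel to $I_{a+1}$. It has sign $\sigma$, since otherwise the stage would have a large decreasing linkage. These lanes are early at $\tau$, so they are also caught by an increasing funnel from $S$. The two funnels give an initial move of sign $\sigma$. The other $g$ stages now send the tokens to their exits in order of rank. ∎

### 4.5 Completing the proof

*Proof of Theorem 8.* By Lemma 18, assume that return fails. Say that the heads are *guarded* if we know one of the following.

- (G1) A closed set $W$ that contains every $y_j$ and no $y'_j$, and an increasing funnel from $S$ inside $W$ that catches the last vertices of the lanes in $W$.
- (G2) Vertices $z_j$ such that $z_j$ reaches the start of head $j$ and no vertex of a later head.

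Guarded tails are defined symmetrically. Guards persist when we pass to subsets of lanes. By Lemma 19, if the heads are rising then we win or obtain (G1). The same holds for the tails. So each side is guarded or not rising.

We set up an instance for Lemma 9. Under (G1) use its set $W$ and its funnel. Otherwise let $W$ consist of the layers up to the start of the first window, with the increasing funnel from Lemma 16. Define $W'$ and an increasing funnel to $T$ symmetrically, and remove from them any vertices of $W$. Reroute the beginning and the end of each lane through its two territories, and regard their roots as a request. Serving any $g$ of these requests wins.

Apply Lemma 4 to the layers of the vertices $y_j$, keeping every second threshold and every second lane. We can then form $g$ large consecutive groups and divide the layers into $g$ known intervals, so that interval $k$ contains the windows of group $k$.

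Each group gets two private zones: the union of its territories in $W$, and the union of its territories in $W'$. Delete the rest of $W\cup W'$, and partition the remaining vertices by intervals. If the heads have guard (G2), refine this partition by the smallest group containing some $j$ with $z_j\leadsto v$, using $\infty$ if there is none. Refine symmetrically for the tails. These labels are monotone along paths, so each lane meets each zone in a subpath. If only one group visits a zone, privilege it. In the other zones of interval $k$, privilege group $k$.

In interval $k$, later groups are in their heads and earlier groups are in their tails. Under (G1) those heads are absent from these zones. Under (G2), a head in group $b$ has label exactly $b$, while the lanes of earlier groups have smaller labels. So the zones of interval $k$ that it visits are private to its group. The same holds for the tails.

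Consequently, if Lemma 9 does not win, it gives a guessable path $Q$ in some interval that meets many *unguarded* heads of one later group, or many unguarded tails of one earlier group. By symmetry consider heads.

These heads are not rising, so $Q$ meets them in decreasing order. By Lemma 4, restrict to a large subset and guess vertices $z_j$ on $Q$, with $z_j$ between a vertex of head $j+1$ and a vertex of head $j$. Then $z_j$ reaches head $j$. It reaches no head after $j+1$, since otherwise head $j+1$ would do so. Keep every second lane. Their windows all lie after $Q$, so the vertices $z_j$ form a guard (G2) for the new heads.

Each failure guards one more side, and with both sides guarded there can be no failure. So we win within three applications of Lemma 9. ∎

## 5 Conclusion

Max Disjoint Paths on acyclic digraphs has no constant-factor FPT approximation unless FPT = W[1] [21], yet it is FPT-approximable. This separates it from the same problem on general digraphs and, under the hypothesis of [15], from Clique and from its shortest-path variant.

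We have not determined the best ratio. Our guarantee grows extremely slowly with the optimum, and we made no attempt to optimize the exponent $c$. Is there an FPT algorithm with ratio $k^{1-\delta}$ for some $\delta>0$? Can the factor $k^{K(g)}$ in Theorem 1 be removed? The question from [21] of a constant-factor approximation in time $f(k)n^{o(k)}$ is not settled here either.
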